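# Plancherel formula for vector-valued Berezin kernels

Claude

*Autonomous unpublished manuscript*

Let $G=\mathrm O(p,q)$ and $K=\mathrm O(p)\times\mathrm O(q)$. A unitary highest weight representation of the universal cover of $\mathrm U(p,q)$ is labelled by a finite-dimensional representation $V$ and a real number $\alpha$. Following Neretin [N1], we call its restriction to $G$ a *kernel-representation*. For large $\alpha$ this restriction is $L^2(G\times_KV)$. As $\alpha$ decreases, non-tempered series enter the spectrum, and the problem is to find them.

The scalar case $\dim V=1$ goes back to Berezin [B]; see also [UU], [DH], [Z2]. Its complete solution was announced in [N1] and proved in [N2]. For general $V$, Neretin and Olshanskii [NO] constructed discrete components. In [N1, §4] the representation is split into blocks by restricting functions to boundary orbits, and the spectrum of the blocks is left open, without a conjecture. Particular bundles were treated in [DPa], [DPe], [Z1]. For integer $\alpha$ the problem is tied to Howe dual pairs (see [NO], and [L], [Sa] for their spectra). I know of no earlier determination of the spectrum for general $V$ and small non-integer $\alpha$.

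This paper gives the spectrum, the multiplicities and the Plancherel formula for **every kernel-representation of $\mathrm O(p,q)$ with $2\alpha\notin\mathbb Z$**. Although no dual pair is present for such $\alpha$, the answer resembles a Howe correspondence. The series in the spectrum are labelled by discrete series of the universal covers of $\mathrm{Sp}(2r,\mathbb R)$, $r\le p$, whose parameters satisfy a ballot condition. The multiplicities are given by Blattner's formula. In the scalar case only holomorphic discrete series contribute. For each $V$, finitely many values of $\alpha$ remain undecided; see 4.6.

In §1 we state the results. In §2 we express the Fourier transform of the Berezin kernel through Godement–Jacquet integrals, in the spirit of the multiplicativity of doubling integrals [LR]. In §3 we identify certain Pfaffians of representations of $\mathrm{GL}(2,\mathbb R)$ with Jacquet modules of discrete series, and compute ranks of residues. In §4 we continue the Plancherel formula in $\alpha$. Continuation through non-real $\alpha$ is the method of [N2]. The reduction of the residue calculus to $\mathrm{GL}(2,\mathbb R)$ is suggested by Herb's two-structures [HSa]. The Addendum contains examples.

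## §1. Kernel-representations and their spectrum

**1.1. Definition.** Let $p<q$. We write $\mathrm{GL}_r=\mathrm{GL}(r,\mathbb R)$, $h^{-t}=(h^t)^{-1}$ and $\mathbb N=\{0,1,\dots\}$. Let $(\varrho,V)$ be an irreducible polynomial representation of $\mathrm{GL}(p,\mathbb C)\times\mathrm{GL}(q,\mathbb C)$ whose Young diagrams have $\ell'<p$ and $\ell''<q$ rows. Fix an orthonormal basis $v_j$ of $V$ in which real matrices act by real matrices.

An element $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G$ acts on $V$-valued functions of a real $p\times q$ matrix $z$, $\|z\|<1$, by
$$T_\alpha(g)f(z)=|\det(a+zc)|^{-\alpha}\varrho\big((a+zc)^{-t},(d+z^tb)^{-t}\big)\,f\big((a+zc)^{-1}(b+zd)\big).$$
This action is unitary in the Hilbert space defined by the Berezin kernel
$$\det(1-zv^t)^{-\alpha}\varrho\big((1-zv^t)^{-t},(1-z^tv)^{-t}\big)$$
whenever the kernel is positive definite. Up to sign characters of $G$, the $T_\alpha$ are all the kernel-representations. By [EHW], the kernel is positive definite for
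$$\alpha>\alpha_0:=\min(p+\ell'',q+\ell')-1,$$
and otherwise only for finitely many integers $\alpha$. For $\alpha>\alpha_0$ the $V$-valued polynomials form a dense subspace, irreducible under $\mathfrak u(p,q)$. The compression of $T_\alpha(g)$ to the constants is
$$\Phi_\alpha(g)=|\det a|^{-\alpha}\varrho(a^{-t},d^{-t}).$$
Throughout the paper
$$\kappa=\tfrac12(p+q)-\alpha .$$

**1.2. Induced representations.** Let $e_j,f_j$ be the standard bases of $\mathbb R^p,\mathbb R^q$, and put $e_j^\pm=(e_j\pm f_j)/\sqrt2$. The stabilizer of $\langle e_1^+,\dots,e_r^+\rangle$ is a parabolic subgroup with Levi factor $\mathrm{GL}_r\times G_r$, where $G_r=\mathrm O(p-r,q-r)$. Normalized induction from it is written $\sigma\rtimes\tau$. Normalized induction from block upper triangular matrices is written $\sigma_1\times\sigma_2$. We put $\sigma[s]=\sigma\otimes|\det|^s$ and $K_r=K\cap G_r$. The Plancherel measure on $\widehat G_r$ is denoted $d\tau$.

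The group $\mathrm{GL}(r,\mathbb C)$ acts on $V$ by $\varrho(h)=\varrho(h\oplus1,h\oplus1)$. This action commutes with $K_r$.

For a character $\chi(t)=|t|^z(\operatorname{sgn}t)^e$ of $\mathrm{GL}_1$, we call $z$ the *exponent* and put $u(\chi)=(-1)^e\exp(\pi\mathrm iz)$. Suppose that $\chi,\chi'$ have exponents $x,y$ with $x-y\in\{1,2,\dots\}$, and that $u(\chi)=-u(\chi')$. Then $\chi\times\chi'$ contains a relative discrete series representation $\eta_{x,y}$ of $\mathrm{GL}_2$, which depends only on $x,y$. For $x\in\kappa+\mathbb Z$ put
$$\chi_x^+(t)=|t|^{\kappa-1}t^{\,x-\kappa+1},\qquad\chi_x^-=\chi_x^+\cdot\operatorname{sgn}.$$
Then $u(\chi_x^\pm)=\pm u_0$, where $u_0=-\exp(\pi\mathrm i\kappa)$.

**1.3. Ballot parameters.** Let $2\kappa\notin\mathbb Z$. A *parameter of length $r$* is a sequence $\lambda=(\lambda_1>\dots>\lambda_r)$ in $\kappa+\mathbb Z$. Arrange the $\lambda_j$ by decreasing absolute value and read off their signs. We call $\lambda$ a *ballot parameter* if every initial segment of this word has at least as many pluses as minuses.

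For a ballot parameter, read the word from left to right and match each minus with the nearest preceding unmatched plus. Let $(x_1,y_1),\dots,(x_l,y_l)$ be the matched pairs of coordinates, so that $x_j>-y_j>0$. Let $c_1>c_2>\dots$ be the unmatched coordinates; they are positive. Define $\sigma_\lambda$ to be the Langlands quotient of
$$\eta_{x_1,y_1}\times\dots\times\eta_{x_l,y_l}\times\chi^+_{c_1}\times\chi^-_{c_2}\times\chi^+_{c_3}\times\cdots,\tag{1.1}$$
with the factors rearranged in the Langlands order. It is an irreducible representation of $\mathrm{GL}_r$.

Let $S_r$ be the universal cover of $\mathrm{Sp}(2r,\mathbb R)$, and let $D_\lambda$ be its relative discrete series representation with Harish-Chandra parameter $\lambda$. By Blattner's formula, the representation of $\widetilde{\mathrm U}(r)$ with highest weight $\nu$ occurs in $D_\lambda$ with multiplicity
$$\sum_{w\in\mathfrak S_r}\operatorname{sgn}(w)\,\mathcal P_\lambda\big(w(\nu+\rho_c)-\lambda-\rho_n\big).\tag{1.2}$$
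Here $\mathcal P_\lambda$ is the partition function of the noncompact roots that are positive on $\lambda$, $\rho_n$ is their half-sum, and $\rho_c=(\frac{r-1}2,\dots,\frac{1-r}2)$. The module $D_\lambda^\circ=D_\lambda\otimes\det^{-\kappa}$ descends to $\mathrm U(r)$.

**1.4. The decomposition.**

**Theorem 1.1.** *Let $\alpha>\alpha_0$ and $2\alpha\notin\mathbb Z$. Then*
$$T_\alpha\simeq\bigoplus_{r=0}^p\ \bigoplus_{\lambda}\ \int^\oplus_{\widehat G_r}m(\lambda,\tau)\cdot(\sigma_\lambda\rtimes\tau)\,d\tau,$$
*where $\lambda$ runs over the ballot parameters of length $r$, and*
$$m(\lambda,\tau)=\dim\,(V\otimes D^\circ_\lambda\otimes\tau)^{\mathrm U(r)\times K_r}.$$
*Only finitely many $\lambda$ contribute. For tempered $\tau$ the representations $\sigma_\lambda\rtimes\tau$ are irreducible and pairwise inequivalent. Almost all of those with $m(\lambda,\tau)\neq0$ are unitarizable.*

The term $r=0$ is $L^2(G\times_KV)$. The discrete spectrum consists of the terms in which $\tau$ is square integrable.

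**1.5. The Plancherel formula.** Let $\mathcal A$ be the convolution algebra of functions $F\in C_c^\infty(G,\operatorname{End}V)$ such that $F(kgk')=\varrho(k)F(g)\varrho(k')$ for $k,k'\in K$. For a representation $\omega$ of $G$ define operators on $(V\otimes\omega)^K$ by
$$\omega(F)=\int_GF(g)\otimes\omega(g)\,dg,\qquad B_\alpha(\omega)=\int_G\Phi_\alpha(g)\otimes\omega(g)\,dg.$$
For $\omega$ of finite length the second integral converges when $\operatorname{Re}\alpha\gg0$. It is evaluated and continued meromorphically in §2. We want the spectral expansion of
$$E_\alpha(F)=\int_G\operatorname{tr}\big(\Phi_\alpha(g^{-1})F(g)\big)\,dg,$$
which is an entire function of $\alpha$.

Let $\mu(\sigma,\tau)$ be Harish-Chandra's $\mu$-function. Its inverse is the scalar obtained by composing the standard intertwining operators from $\sigma\rtimes\tau$ to the opposite induced representation and back. Haar measures on groups and on their Levi subgroups are matched through the open Bruhat cell. Put $\varepsilon(\lambda)=\prod_{j\le k}\operatorname{sgn}(\lambda_j+\lambda_k)$.

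**Theorem 1.2.** *For real $\alpha$ with $2\alpha\notin\mathbb Z$ and $F\in\mathcal A$,*
$$E_\alpha(F)=\sum_{r=0}^p\sum_\lambda c(\lambda)\int_{\widehat G_r}\mu(\sigma_\lambda,\tau)\operatorname{tr}\big(R(\lambda,\tau)\cdot(\sigma_\lambda\rtimes\tau)(F)\big)\,d\tau.\tag{1.3}$$
*Here $\lambda$ runs over the ballot parameters of length $r$, and*
$$R(\lambda,\tau)=\lim_{s\to0}s^{\lceil r/2\rceil}B_\alpha(\sigma_\lambda[s]\rtimes\tau),\qquad
c(\lambda)=\frac{\varepsilon(\lambda)\prod_{j<k}(\lambda_j-\lambda_k)}{2^{\,r\bmod2}\,(-4\pi^2)^{\lfloor r^2/4\rfloor}}.$$

## §2. Some integrals over general linear groups

**2.1. A matrix gamma function.** Let $(\varrho,W)$ be a rational representation of $\mathrm{GL}(r,\mathbb C)$, and let $\sigma$ be a subquotient of a principal series of $\mathrm{GL}_r$. On $(W\otimes\sigma)^{\mathrm O(r)}$ define
$$Z(\sigma)=Z_W(\sigma)=\int_{\mathrm{GL}_r}e^{-\operatorname{tr}h^th}\,|\det h|^{\frac{r+1}2-\kappa}\,\varrho(h)\otimes\sigma(h)\,dh.$$
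The integral converges for $\operatorname{Re}\kappa\ll0$ and is compatible with passing to subquotients.

**Lemma 2.1.** *a) Identify $(W\otimes(\sigma_1\times\sigma_2))^{\mathrm O(r)}$ with $(W\otimes\sigma_1\otimes\sigma_2)^{\mathrm O(r_1)\times\mathrm O(r_2)}$. Then*
$$Z(\sigma_1\times\sigma_2)=Z(\sigma_2)\,U\,Z(\sigma_1),\tag{2.1}$$
*where $U\in\operatorname{End}W$ is invertible and does not depend on $\sigma_1,\sigma_2,\kappa$.*

*b) The function $Z(\chi_1\times\dots\times\chi_r)$ is meromorphic. It has at most simple poles along the hyperplanes $\chi_j=\chi_x^+$, $x\in\kappa+\mathbb Z$. If $W$ is polynomial, only $x\in\kappa-1-\mathbb N$ occur. Elsewhere it is holomorphic and invertible, and it is bounded in vertical strips away from the poles.*

**Proof.** a) Evaluate vectors of the induced representation at the identity and use the Iwasawa decomposition. The integral becomes one over the matrices
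$$\begin{pmatrix}h_1&y\\0&h_2\end{pmatrix}=\begin{pmatrix}1&0\\0&h_2\end{pmatrix}\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}h_1&0\\0&1\end{pmatrix}.$$
The left Haar measure, multiplied by the normalizing factor of the induction, is $|\det h_1|^{-r_2/2}|\det h_2|^{-r_1/2}dh_1\,dh_2\,dy$. This gives (2.1) with
$$U=\mathrm{const}\int e^{-\operatorname{tr}y^ty}\varrho\begin{pmatrix}1&y\\0&1\end{pmatrix}dy,$$
a nonzero multiple of a unipotent operator.

b) Let $r=1$ and $\chi=|t|^z(\operatorname{sgn}t)^e$. The invariants are spanned by vectors of weights $n\equiv e\pmod 2$, and $Z(\chi)$ multiplies such a vector by $\Gamma\big(\frac12(z+1-\kappa+n)\big)$. The general case follows from a). ∎

**2.2. The Fourier transform of the kernel.** Put $\sigma^\theta(h)=\sigma(h^{-t})$.

**Theorem 2.2.** *There is an operator $C_\alpha\in\operatorname{End}V$, commuting with $\mathrm O(p)\times\mathrm O(q-p)$ and holomorphic for $2\alpha\notin\mathbb Z$, such that*
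$$B_\alpha(\sigma\rtimes\tau)=Z_V(\sigma^\theta)\,C_\alpha\,Z_V(\sigma)\tag{2.2}$$
*for representations $\sigma$ of $\mathrm{GL}_p$ as in 2.1 and irreducible representations $\tau$ of $\mathrm O(q-p)$.*

**Proof.** Let $\operatorname{Re}\alpha\gg0$. By the Iwasawa decomposition, up to a constant,
$$B_\alpha(\sigma\rtimes\tau)=\int_{\mathrm{GL}_p}|\det l|^{\frac{q-1}2}\Big(\int_N\Phi_\alpha(ln)\,dn\Big)\otimes\sigma(l)\,dl.\tag{2.3}$$
In the basis $e^+_1,\dots,e^+_p;\ f_{p+1},\dots,f_q;\ e^-_1,\dots,e^-_p$, the unipotent radical $N$ consists of the matrices
$$n=\begin{pmatrix}1&\beta&\zeta\\0&1&\beta^t\\0&0&1\end{pmatrix},\qquad\zeta=\gamma+\tfrac12\beta\beta^t,\quad\gamma^t=-\gamma.$$
Put $Y=1+l^{-1}l^{-t}$. The diagonal blocks of $ln$ in the original basis are $a=la_0$ and $d=(l\oplus1)d_0$, where
$$a_0=\tfrac12(Y+\zeta),\qquad d_0=\begin{pmatrix}\frac12(Y-\zeta)&\beta/\sqrt2\\-\beta^t/\sqrt2&1\end{pmatrix}.$$
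So the inner integral in (2.3) is $|\det l|^{-\alpha}\varrho(l^{-t})\Omega(Y)$, with
$$\Omega(Y)=\int(\det a_0)^{-\alpha}\varrho(a_0^{-t},d_0^{-t})\,d\beta\,d\gamma.$$
This is defined for all positive definite $Y$. Put $s=2\alpha-q+1$. The substitution $\beta\mapsto h\beta$, $\gamma\mapsto h\gamma h^t$ gives
$$\Omega(hYh^t)=|\det h|^{-s}\varrho(h^{-t})\,\Omega(Y)\,\varrho(h^{-1}).$$
For any $C$ commuting with $\mathrm O(p)$, the same law is satisfied by
$$\int_{\mathrm{GL}_p}e^{-\operatorname{tr}h^tYh}\,|\det h|^s\varrho(h)\,C\,\varrho(h^t)\,dh.\tag{2.4}$$
At $Y=1$, the map from $C$ to (2.4) is the gamma function of 2.1 for $W=\operatorname{End}V$ and a power of $|\det|$. By Lemma 2.1 it is holomorphic and invertible for $s\notin\mathbb Z$. Hence there is a unique $C=C_\alpha$ for which (2.4) equals $\Omega(Y)$ at $Y=1$, and therefore at all $Y$. Insert (2.4) into (2.3) and pass to the variables $h_1=l^{-t}h$, $h_2=h^t$. Since $l=h_1^{-t}h_2$, we obtain (2.2).

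It remains to continue $\Omega(1)$. Since $\det d_0=\det a_0$, its entries have the form
$$2^{p\alpha}\int\det(1+\gamma+\tfrac12\beta\beta^t)^{-\alpha-k}P(\beta,\gamma)\,d\beta\,d\gamma,$$
with $k\in\mathbb N$ and $P$ a polynomial. Substitute the formula
$$\det X^{-\nu}=\frac{\mathrm{const}}{\prod_{j=0}^{p-1}\Gamma(\nu-j)}\int e^{-\operatorname{tr}X\xi}(\det\xi)^{\nu-p}\,d\xi,$$
where $\xi$ runs over the positive Hermitian matrices [FK, Ch. VII]. The integral over $\beta$ is Gaussian. By Fourier inversion, the integral over $\gamma$ restricts derivatives of the integrand to real $\xi$. We are left with a sum, with entire coefficients, of integrals
$$\int e^{-\operatorname{tr}\xi}P_1(\xi)(\det\xi)^{\alpha+j/2}d\xi,\qquad j\in\mathbb Z,$$
over positive real symmetric matrices, with $P_1$ polynomial. These have poles only at $2\alpha\in\mathbb Z$. ∎

**2.3. Invertibility.**

**Lemma 2.3.** *Let $\alpha>\alpha_0$. The constants are cyclic for $T_\alpha$. If $B_\alpha(\omega)$ is regular at this $\alpha$, then it is invertible. If $2\alpha\notin\mathbb Z$, then $C_\alpha$ is invertible.*

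**Proof.** A symmetric matrix in $\mathfrak g=\mathfrak o(p,q)$ acts on polynomials as a sum of two elements of $\mathfrak u(p,q)_{\mathbb C}$, one raising the degree and one lowering it. By irreducibility, the raising operators generate all polynomials from the constants. Induction on the degree shows that $\mathfrak g$ does the same. This proves cyclicity.

Apply this to the polynomials $\det(1-zz^t)^kv$, $v\in V$. For $z=a^{-1}b$ we have $\det(1-zz^t)=(\det a)^{-2}$. Therefore
$$\Phi_{\alpha+2k}=\sum_j(X_j\Phi_\alpha)\,A_j(\alpha),$$
with left-invariant differential operators $X_j$ and $A_j(\alpha)\in\operatorname{End}V$. The action of $\mathfrak g$ is polynomial in $\alpha$, so the $A_j$ can be chosen rational in $\alpha$ and regular at the given point. Integration by parts and analytic continuation give
$$B_{\alpha+2k}(\omega)=B_\alpha(\omega)A(\alpha),$$
with $A$ regular at that point. For large $k$ the left side is invertible: the weight $|\det a|^{-2k}$ concentrates on $K$, where the integrand is the identity. Hence $B_\alpha(\omega)$ is invertible.

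Finally, apply this to (2.2) with $\sigma$ a unitary principal series. Both gamma functions are regular there, and every type of $\mathrm O(p)\times\mathrm O(q-p)$ occurs in some $\sigma\otimes\tau$. ∎

**Corollary 2.4.** *Let $2\operatorname{Re}\alpha\notin\mathbb Z$, and let $\tau\in\widehat G_r$ be tempered. Let $\sigma$ be a subquotient of a product of $r$ characters $\chi^\pm_x$, exactly $k$ of which carry the sign $+$. Then $\lim_{s\to0}s^kB_\alpha(\sigma[s]\rtimes\tau)$ exists. If $\alpha>\alpha_0$, its rank equals the rank of $\lim_{s\to0}s^kZ_W(\sigma[s])$, where $W=(V\otimes\tau)^{K_r}$.*

**Proof.** Embed $\tau$ in a minimal principal series $\sigma'\rtimes\tau'$. The exponents of $\sigma'$ are coordinates of the infinitesimal character of $\tau$, so their real parts lie in $\frac12\mathbb Z$. By (2.1) and (2.2), $B_\alpha(\sigma[s]\rtimes\tau)$ is the restriction to $(W\otimes\sigma)^{\mathrm O(r)}$ of
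$$\Big\{Z\big((\sigma[s]\times\sigma')^\theta\big)\,C_\alpha\,Z(\sigma')\,U\Big\}\,Z(\sigma[s]).$$
By Lemmas 2.1 and 2.3, the factor in braces is regular at $s=0$, and it is invertible there if $\alpha>\alpha_0$. ∎

## §3. Pfaffians and discrete series

**3.1. Statement.** The sum of the Grothendieck groups of all $\mathrm{GL}_r$ is a commutative ring under $\times$. Since standard modules form a basis, it is the polynomial ring in the characters $\chi$ and the representations $\eta_{x,y}$. Write $[\,\cdot\,]$ for the indicator of a condition. For $x>y$ in $\kappa+\mathbb Z$ put
$$M_{x,y}=[y>0]\,\chi_x^+\times\chi_y^--[x+y>0]\,\eta_{x,y}.\tag{3.1}$$
Let $\operatorname{Pf}(\lambda)$ be the Pfaffian of the skew matrix with entries $M_{\lambda_j,\lambda_k}$, $j<k$. For odd $r$ the matrix is first bordered by a last column with entries $[\lambda_j>0]\chi^+_{\lambda_j}$.

**Theorem 3.1.** *a) If $\lambda$ is a ballot parameter, then $\operatorname{Pf}(\lambda)=\varepsilon(\lambda)\sigma_\lambda$. Otherwise $\operatorname{Pf}(\lambda)=0$.*

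*b) For a ballot parameter $\lambda$ and any rational representation $W$,*
$$\operatorname{rank}\lim_{s\to0}s^{\lceil r/2\rceil}Z_W(\sigma_\lambda[s])=\dim(W\otimes D_\lambda^\circ)^{\mathrm U(r)}.$$

Neither assertion changes if the same small number is added to $\kappa$ and to all $\lambda_j$; for the right side of b) see (1.2). So we assume that $\kappa$ is rational and that $2j\kappa\notin\mathbb Z$ for $1\le j\le r$. All representations of $S_r$ below then live on a finite cover of $\mathrm{Sp}(2r,\mathbb R)$. When inducing to $S_r$, we twist representations of each factor $\mathrm{GL}_j$ by the character $(\det h/|\det h|)^\kappa$ of its cover.

**3.2. Coherent families.** Words in $\{+,-\}^r$ label the Weyl chambers $\mathcal C$ of $S_r$ inside the cone $\lambda_1>\dots>\lambda_r$. For any chamber $\mathcal C$ and any parameter $\lambda$, let $D_{\mathcal C}(\lambda)$ be the coherent continuation to $\lambda$ of the discrete series with parameters in $\mathcal C$. Only the compact roots are integral, and $\lambda$ is strictly dominant for them. So $D_{\mathcal C}(\lambda)$ is irreducible, by the translation principle [KV, Ch. VII]. Define $\operatorname{Pf}_{\mathcal C}(\lambda)$ and $\varepsilon_{\mathcal C}$ as before, but with all inequalities read off from $\mathcal C$. We usually omit $\lambda$ from the notation.

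Adjacent chambers $\mathcal C,\mathcal C'$ are separated by a wall of one of two kinds.

(i) The wall $\lambda_j=0$. The words differ in the last letter.

(ii) The wall $\lambda_j+\lambda_k=0$, $j<k$. The words differ by a transposition of adjacent opposite letters.

Let $\mathcal C''$ and $\lambda''$ be obtained by deleting the letters and coordinates involved. Schmid's character identity [S] states that
$$D_{\mathcal C}(\lambda)+D_{\mathcal C'}(\lambda)=\operatorname{Ind}^{S_r}\big(\psi\otimes D_{\mathcal C''}(\lambda'')\big).\tag{3.2}$$
In case (ii), $\psi=\eta_{\lambda_j,\lambda_k}$. In case (i), $\psi$ is a character with exponent $\lambda_j$. The element $-1\in\mathrm U(r)$ acts on $D^\circ_{\mathcal C}(\lambda)$ by $(-1)^{\sum_n(\lambda_n-\kappa+n)}$. Hence in case (i) $\psi=\chi^+_{\lambda_j}$ for odd $r$, and $\psi=\chi^-_{\lambda_j}$ for even $r$.

**Lemma 3.2.** *With the same $\psi$,*
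$$\varepsilon_{\mathcal C}\operatorname{Pf}_{\mathcal C}+\varepsilon_{\mathcal C'}\operatorname{Pf}_{\mathcal C'}=\psi\times\varepsilon_{\mathcal C''}\operatorname{Pf}_{\mathcal C''}.$$

**Proof.** Let $\mathcal C$ lie on the positive side of the wall. Clearly $\varepsilon_{\mathcal C'}=-\varepsilon_{\mathcal C}$.

In case (ii) only the entry $(j,k)$ changes, so $\operatorname{Pf}_{\mathcal C}-\operatorname{Pf}_{\mathcal C'}=(-1)^{j+k}\psi\times\operatorname{Pf}_{\mathcal C''}$. The number of negative factors of $\varepsilon_{\mathcal C}$ involving $j$ or $k$ is $2r-j-k$. So $\varepsilon_{\mathcal C}=(-1)^{j+k}\varepsilon_{\mathcal C''}$.

In case (i) we have $\varepsilon_{\mathcal C}=(-1)^{r-j}\varepsilon_{\mathcal C''}$. Only row and column $j$ change. The entry $(n,j)$ changes by $[n<j]\,\chi^+_{\lambda_n}\times\chi^-_{\lambda_j}$, which is $\chi^-_{\lambda_j}$ times the border entry of row $n$. For even $r$, move the index $j$ to the last place; the difference of the Pfaffians is $(-1)^{r-j}\chi^-_{\lambda_j}\times\operatorname{Pf}_{\mathcal C''}$. For odd $r$, subtract $\chi^-_{\lambda_j}$ times the border. Only the change of the $j$-th border entry remains, and it contributes $(-1)^{r-j}\chi^+_{\lambda_j}\times\operatorname{Pf}_{\mathcal C''}$. ∎

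**3.3. A Jacquet functor.** Let $\mathfrak n$ be the nilradical of the Siegel parabolic subgroup of $S_r$, and let $I(\sigma)$ be the representation induced from it. Let $X$ be a Harish-Chandra module with infinitesimal character $\lambda$ and with $\widetilde{\mathrm U}(r)$-weights in $(\kappa+\mathbb Z)^r$. Normalize the action of $\mathrm{GL}_r$ on $H_*(\mathfrak n,X)$ so that
$$\operatorname{Hom}(X,I(\sigma))=\operatorname{Hom}(H_0(\mathfrak n,X),\sigma).$$
By the Casselman–Osborne lemma, positive scalar matrices act on $H_*(\mathfrak n,X)$ with exponents $\pm\lambda_1\pm\dots\pm\lambda_r$. Let $\mathcal JX$ be the summand of $H_0(\mathfrak n,X)$ with exponent $\sum\lambda_j$. By our choice of $\kappa$, no other choice of signs gives an exponent congruent to this one modulo $\mathbb Z$.

We use two results of Hecht and Schmid [HS]. First, an exponent of $H_n(\mathfrak n,X)$, $n>0$, differs from some exponent of $H_{n-1}(\mathfrak n,X)$ by a nonempty sum of roots of $\mathfrak n$. So $\sum\lambda_j$ does not occur in higher homology, and $\mathcal J$ is exact.

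Second, on sufficiently contracting elements of the Levi subgroup, the character of $X$ equals that of $\sum(-1)^nH_n(\mathfrak n,X)$, once both are multiplied by their Weyl denominators (Osborne's formula). It follows that, in the Grothendieck group,
$$\mathcal J\operatorname{Ind}^{S_r}(\psi\otimes X'')=\psi\times\mathcal JX''\tag{3.3}$$
for every representation $\psi$ of $\mathrm{GL}_j$ with infinitesimal character in $(\kappa+\mathbb Z)^j$. Indeed, the induced character at such an element is a sum over its invariant isotropic $j$-planes. Only the planes inside the Lagrangian fixed by the parabolic subgroup contribute to the exponent $\sum\lambda_j$, and their sum is the character of the right side.

In particular $\mathcal JI(\sigma)=\sigma$ when $\sigma$ is irreducible with infinitesimal character $\lambda$. Every nonzero submodule of $I(\sigma)$ has nonzero image under $\mathcal J$, by Frobenius reciprocity. Together with exactness, this proves:

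**Lemma 3.3.** *If $X$ is irreducible and $\mathcal JX\ne0$, then $\mathcal JX$ is irreducible, and $X$ is the unique irreducible submodule of $I(\mathcal JX)$.*

**3.4. Proof of Theorem 3.1 a).** Put $\sigma_{\mathcal C}=\mathcal JD_{\mathcal C}$. By (3.2) and (3.3),
$$\sigma_{\mathcal C}+\sigma_{\mathcal C'}=\psi\times\sigma_{\mathcal C''}.\tag{3.4}$$
For the word consisting of minuses, $\operatorname{Pf}_{\mathcal C}=0$. Also $\sigma_{\mathcal C}(\lambda)=0$. For $\lambda\in\mathcal C$ this holds because the exponents of a discrete series representation are positive. It extends to all $\lambda$, since by Osborne's formula $\mathcal J$ preserves coherent families. Now compare (3.4) with Lemma 3.2. Induction on $r$ gives
$$\sigma_{\mathcal C}=\varepsilon_{\mathcal C}\operatorname{Pf}_{\mathcal C}\quad\text{for all }\mathcal C.$$
So $\varepsilon(\lambda)\operatorname{Pf}(\lambda)$ is irreducible or zero.

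In each monomial of $\operatorname{Pf}(\lambda)$, every negative coordinate $y$ lies in a factor $\eta_{x,y}$ with $x>|y|$. This is possible only for ballot parameters. For these, recall that when an irreducible representation is expanded in standard modules, its own standard module is the unique term for which the real part of the continuous Langlands parameter has the greatest length. For a monomial, the square of this length is
$$\sum_j\lambda_j^2-\tfrac12\sum(x-y)^2,$$
where the second sum runs over the factors $\eta_{x,y}$.

Draw these factors as arcs over the word. The second sum decreases if we delete an arc joining two pluses, move the left end of an arc to an unmatched plus under it, or replace two crossing arcs by nested ones. So its unique minimum is the matching of 1.3. The terms with this matching add up to $\pm$(1.1), by the identity $\operatorname{Pf}(\xi_j\zeta_k)_{j<k}=\xi_1\zeta_2\xi_3\zeta_4\cdots$. ∎

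**3.5. The lower bound for the rank.** We prove b) for all $\sigma=\sigma_{\mathcal C}(\lambda)$ whose word $\mathcal C$ satisfies the ballot condition. Put $k=\lceil r/2\rceil$. Every monomial of $\operatorname{Pf}_{\mathcal C}$ has exactly $k$ factors of the form $\chi^+_x$ or $\eta_{x,y}$. This applies in particular to the standard module of $\sigma$. By Lemma 2.1, the limit
$$Z^*_W(\sigma)=\lim_{s\to0}s^kZ_W(\sigma[s])$$
exists.

It is nonzero for some $W$. Indeed, by [J], the integrals of matrix coefficients of $\sigma[s+\frac{r-1}2]$ against polynomials times $e^{-\pi\operatorname{tr}h^th}$ span $\mathbb C[s]L(s,\sigma)$, and $L(s,\sigma)$ is the product of the $L$-factors of the Langlands data. For a large integer $n$, this product has a pole of order $k$ at $s=1-\kappa-2n$. So a polynomial representation twisted by $\det^{-2n}$ serves as $W$.

**Lemma 3.4.** *There is a submodule $X\subset I(\sigma)$ such that $\operatorname{rank}Z_W^*(\sigma)=\dim(W\otimes X\otimes\det^{-\kappa})^{\mathrm U(r)}$ for all $W$.*

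**Proof.** Let $\mathrm{Sp}(2r,\mathbb R)$ act on $\mathbb R^{2r}=\mathbb C^r$. Bases of Lagrangian subspaces are the matrices $w\in\mathrm{GL}(r,\mathbb C)$ for which $y=w^*w$ is real. The module $I(\sigma)$ consists of $\sigma$-valued functions on a cover of this manifold, equivariant under right multiplication by $\mathrm{GL}_r$. Consider the functions
$$\phi(w)=P(w,\det w^{-1},\bar w)\,e^{-\operatorname{tr}y},\qquad P\text{ a polynomial}.$$
Their products with $(\det w)^{-\kappa}$ form an $\mathfrak{sp}(2r)$-module. For an $\mathrm O(r)$-finite vector $v$ of $\sigma$ put
$$f_s(\phi,v)(w)=(\det w)^{-\kappa}\int_{\mathrm{GL}_r}\phi(wh)\,|\det h|^{\frac{r+1}2-\kappa+s}\sigma(h)v\,dh.$$
This defines an $\mathfrak{sp}(2r)$-map from that module to $I(\sigma[s])$. If $P$ runs over the matrix entries of $W$, then $f_s$ is given on unitary $w$ by
$$(\det w)^{-\kappa}\varrho(w)Z_W(\sigma[s]).\tag{3.5}$$

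Every other $f_s(\phi,v)$ is a combination of these with coefficients polynomial in $s$. To see this, write $\bar w=w^{-t}y$. The right derivative of $e^{-\operatorname{tr}y}$ along $A\in\mathfrak{gl}_r$ is $-2\operatorname{tr}(Ay)e^{-\operatorname{tr}y}$, and right derivatives do not raise the degree of a polynomial in $y$. So integration by parts lowers the degree in $y$.

Hence all the limits $\lim_{s\to0}s^kf_s(\phi,v)$ exist, and they span a submodule $X\subset I(\sigma)$. By (3.5), its multiplicity spaces are the images of the operators $Z_W^*(\sigma)$. ∎

Since $X\neq0$, Lemma 3.3 gives $X\supset D_{\mathcal C}$. Therefore
$$\operatorname{rank}Z_W^*(\sigma_{\mathcal C})\ \ge\ \dim(W\otimes D^\circ_{\mathcal C})^{\mathrm U(r)}.\tag{3.6}$$

**3.6. The upper bound.** We prove equality in (3.6) by induction on $r$. The case $r=0$ is trivial. For $r=1$ the weights of $D_{\mathcal C}(\lambda)$ are $\lambda+1+2\mathbb N$, and equality follows from the gamma factor in the proof of Lemma 2.1.

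For $r\ge2$, every ballot word $\mathcal C$ has an adjacent ballot word $\mathcal C'$. If the first $r-1$ letters contain more pluses than minuses, change the last letter. Otherwise the word ends in $-+$, and we transpose these two letters. In both cases $\mathcal C''$ is also a ballot word.

The rank of a block triangular operator is at least the sum of the ranks of its diagonal blocks. So (3.4) and (2.1) give
$$\operatorname{rank}Z_W^*(\sigma_{\mathcal C})+\operatorname{rank}Z_W^*(\sigma_{\mathcal C'})\le\operatorname{rank}\lim_{s\to0}s^kZ_W\big((\psi\times\sigma_{\mathcal C''})[s]\big)\le\operatorname{rank}Z^*_{W''}(\sigma_{\mathcal C''}).$$
Here $W''=(W\otimes\psi)^{\mathrm O(j)}$, where $\psi$ is a representation of $\mathrm{GL}_j$. The second inequality holds because the bounds on the pole orders of $Z(\psi[s])$ and $Z(\sigma_{\mathcal C''}[s])$ add up to $k$.

By induction, the last rank is $\dim(W''\otimes D^\circ_{\mathcal C''})^{\mathrm U(r-j)}$. By (3.2) and Frobenius reciprocity, this equals
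$$\dim(W\otimes D_{\mathcal C}^\circ)^{\mathrm U(r)}+\dim(W\otimes D_{\mathcal C'}^\circ)^{\mathrm U(r)}.$$
So (3.6) is an equality for both $\mathcal C$ and $\mathcal C'$. Theorem 3.1 is proved. ∎

## §4. Analytic continuation of the Plancherel formula

**4.1. Harish-Chandra's formula.** For $\operatorname{Re}\alpha\gg0$ the function $\Phi_\alpha*F$ lies in the Schwartz space of $G$. Hence
$$E_\alpha(F)=\int_{\widehat G}\operatorname{tr}\big(B_\alpha(\omega)\omega(F)\big)\,d\omega.\tag{4.1}$$
We recall the form of $d\omega$ from [HC]; for the constants in rank one see [K, Ch. XI]. This and the other general theorems used below pass from $\mathrm{SO}(p,q)$ to $G$ by Clifford theory, since for $p<q$ every Levi subgroup meets both cosets.

The tempered series are $\omega=\psi\rtimes\tau_0$. Here $\tau_0$ is a discrete series representation of $G_n$, and $\psi=\psi_1\times\dots\times\psi_l$ is a product of $n_1$ characters $|t|^z(\operatorname{sgn}t)^e$ and $n_2$ representations $\eta_{z+m/2,\,z-m/2}$. Each factor has its own variable $z\in\mathrm i\mathbb R$. The two kinds of factors carry the measures
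$$d\chi=\frac12\sum_{e=0,1}\frac{dz}{2\pi\mathrm i},\qquad\sum_{m\ge1}\frac m{4\pi^2}\frac{dz}{2\pi\mathrm i}.$$
With respect to them, the density of $d\omega$ is
$$\frac{\deg\tau_0}{2^l\,n_1!\,n_2!}\ \mu(\psi,\tau_0)\prod_{j<k}\mu^\circ(\psi_j,\psi_k),$$
where $\deg$ is the formal degree and $\mu^\circ$ is the $\mu$-function of the general linear group. For two characters,
$$\mu^\circ(\chi,\chi')=\frac{\mathrm i(z-z')}{2\pi}\cdot\frac{u-u'}{u+u'}.\tag{4.2}$$

Any $\mu$-function is computed by passing to a principal series of which the inducing representation is a subquotient, and multiplying the rank-one factors. These factors grow polynomially in vertical strips. Their zeros and poles, like those of the rank-one intertwining operators, occur only where a sum or difference of two exponents, or twice an exponent, is an integer. In particular,
$$\mu(\sigma\times\psi,\tau_0)\,\mu^\circ(\sigma,\psi)=\mu(\sigma,\psi\rtimes\tau_0)\,\mu(\psi,\tau_0).\tag{4.3}$$
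The density is a product of functions of the single variables $z_j$ and $z_j\pm z_k$, each with poles only at nonzero real points.

Only finitely many series have $(V\otimes\omega)^K\ne0$. The operator $\omega(F)$ is entire in the $z_j$ and decreases rapidly in vertical strips. Together with Theorem 2.2, this justifies all the contour shifts below.

**4.2. Reduction to $\mathrm{GL}_2$.** Using the symmetries $z_j\mapsto-z_j$, we drop the factor $2^{-l}$ and integrate over the half-lines $z_j\in\mathrm i\mathbb R_+$. Fix $n$ and $\tau_0$, and put
$$H(\psi)=\mu(\psi,\tau_0)\operatorname{tr}\big(B_\alpha(\psi\rtimes\tau_0)\cdot(\psi\rtimes\tau_0)(F)\big).$$
Traces are additive, and $\mu$ is the same for all subquotients of a principal series. So $H(\psi[s])$, as a meromorphic function of $s$, is additive on the Grothendieck group of $\mathrm{GL}_n$.

List the exponents $x_1,\dots,x_n$ of $\psi$ in the order of the factors, with $\eta_{x,y}$ contributing $x,y$. Put
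$$\Delta=\prod_{j<k}\frac{\mathrm i(x_j-x_k)}{2\pi}.$$
The two characters underlying a factor $\eta$ have opposite values of $u$, so their fractions in (4.2) cancel. Thus
$$\prod_{j<k}\mu^\circ(\psi_j,\psi_k)=\Delta\prod_{j<k}\frac{u_j-u_k}{u_j+u_k}=\Delta\cdot\operatorname{Pf}\Big(\frac{u_j-u_k}{u_j+u_k}\Big).\tag{4.4}$$
Here $u_j$ runs over the $n_1$ character factors only. The last equality is Schur's identity; for odd $n_1$ the matrix is bordered by a last column of ones.

Introduce the operations
$$\mathbf I=\int d\chi,\qquad\mathbf Q=\int\frac{u_0-u}{u_0+u}\,d\chi,\qquad
\mathbf J=\frac12\iint\frac{u-u'}{u+u'}\,d\chi\,d\chi'+\frac1{2\pi\mathrm i}\sum_{m\ge1}\int_{\eta_{z+m/2,z-m/2}}\frac{dz}{2\pi\mathrm i}.$$
We apply a product of such operations to $\Delta H$ by letting them fill successive factors of $\psi$. The result is zero unless the factors have total size $n$. The function $\Delta H$ changes sign when two characters are transposed, and it is unchanged when a factor of size two is moved. Consequently, operations of size one anticommute, and operations of size two are central. The pole of $(u-u')/(u+u')$ at $z=z'$ is cancelled by $\Delta$.

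All terms of the Pfaffian in (4.4) give the same integral. Counting them, we turn (4.1) into
$$E_\alpha(F)=\sum_{n,\tau_0}\deg\tau_0\cdot e^{\mathbf J}(1+\mathbf I)(\Delta H).\tag{4.5}$$
Apply Schur's identity also with the extra variable $u_0$ in the first place, and expand along the first row. This shows that the same integral with the additional factor $\prod_j\frac{u_0-u_j}{u_0+u_j}$ is given by
$$e^{\mathbf J}(1+\mathbf Q+\mathbf Q\mathbf I).\tag{4.6}$$

**4.3. Shifting the contour.** Fix $\operatorname{Im}\kappa>0$. Inequalities between exponents now refer to their real parts. Let $\varphi\ge0$ be a smooth function with compact support in $(0,\infty)$, equal to $1$ near $\operatorname{Im}\kappa$. For $c\ge0$ let $L_c$ be the contour
$$z=c\varphi(t)+\mathrm it,\qquad t\ge0.$$
Denote by $\mathbf I_c,\mathbf Q_c,\mathbf J_c$ the corresponding operations.

If all $z_j$ lie on $L_c$, then $z_j$ and $z_j\pm z_k$ are real only when they vanish. So the Plancherel density is regular on these contours. By Theorem 2.2 and Lemma 2.1, the only poles of $H$ in the upper half-plane are simple poles in the separate factors, at
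$$\psi_j=\chi_x^+\quad\text{or}\quad\psi_j=\eta_{x,y},\qquad x\in\kappa-1-\mathbb N.\tag{4.7}$$
For $\operatorname{Re}\kappa\ll0$ they lie to the left of $L_0$, so in (4.5) we may replace $L_0$ by $L_c$. Both sides are analytic in $\kappa$. Hence, for any value of $\operatorname{Re}\kappa$, formula (4.5) holds with $\mathbf I_c,\mathbf J_c$ once $c$ is large enough.

Now let $2\operatorname{Re}\kappa\notin\mathbb Z$. Write $\operatorname{Res}_\sigma$ for the operation that inserts the factor $\sigma[s]$ and takes the residue at $s=0$, extended linearly in $\sigma$. Put
$$\mathbf R=\frac12\sum_{x>0}\operatorname{Res}_{\chi_x^+},\qquad\mathbf S=\frac{\mathrm i}{2\pi}\sum_{x>y}\operatorname{Res}_{M_{x,y}},$$
where $x,y\in\kappa+\mathbb Z$. By (3.1) and (4.7), both sums are finite.

**Lemma 4.1.** *For large $c$ we have $\mathbf I_c=\mathbf I+\mathbf R$ and $\mathbf J_c=\mathbf J+\mathbf R\mathbf Q+\mathbf S$.*

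**Proof.** The first formula is the residue theorem. For the second, define $\mathbf R_c$ and $\mathbf S_c$ by replacing the conditions $x>0$, $y>0$, $x+y>0$ with $x>c$, $y>c$, $x+y>2c$. Both vanish for large $c$. It suffices to show that $\mathbf J_c+\mathbf R_c\mathbf Q_c+\mathbf S_c$ does not depend on $c$.

Lower $c$ in small steps, so that the poles of $(u-u')/(u+u')$ at nonzero integers $z-z'$ are never met in the double integral. Three kinds of residues appear.

1. When $c$ passes $\operatorname{Re}y$, with $y\in\kappa+\mathbb Z$, each variable of the double integral crosses $\chi_y^+$. The two residues add up to $\frac12\operatorname{Res}_{\chi_y^+}\mathbf Q_c$, which is the new term of $\mathbf R_c\mathbf Q_c$. There is no iterated residue, because $\Delta$ vanishes when both exponents equal $y$.

2. At the same moment, in each old term $\frac12\operatorname{Res}_{\chi_x^+}\mathbf Q_c$, $x>y$, the contour of $\mathbf Q_c$ crosses $\chi_y^+$ and $\chi_y^-$. At $\chi_y^+$ the pole of $H$ is cancelled by $u_0-u$. At $\chi_y^-$ the function $(u_0-u)/(u_0+u)$ has residue $2\mathrm i/\pi$ in $z$. The contribution is $\frac{\mathrm i}{2\pi}\operatorname{Res}_{\chi_x^+\times\chi_y^-}$.

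3. When $c$ passes $\frac12\operatorname{Re}(x+y)$, the single integral in $\mathbf J_c$ contributes $-\frac{\mathrm i}{2\pi}\operatorname{Res}_{\eta_{x,y}}$.

By (3.1), the contributions in 2 and 3 are exactly the new terms of $\mathbf S_c$. ∎

**4.4. Proof of Theorem 1.2.** Since $\mathbf R^2=0$, Lemma 4.1 gives
$$e^{\mathbf J_c}(1+\mathbf I_c)=e^{\mathbf S}\cdot e^{\mathbf J}(1+\mathbf I)+e^{\mathbf S}\mathbf R\cdot e^{\mathbf J}(1+\mathbf Q+\mathbf Q\mathbf I).\tag{4.8}$$
Consider the part of size $r$ in $e^{\mathbf S}$ for even $r$, or in $e^{\mathbf S}\mathbf R$ for odd $r$. It takes $\lceil r/2\rceil$ residues at simple poles in separate variables. This is the same as twisting all these factors by one $s$, multiplying by $s^{\lceil r/2\rceil}$ and letting $s\to0$.

The factor $\Delta$ kills terms with repeated exponents. Sorting the remaining exponents in decreasing order produces the signs of the Pfaffian. So this part inserts
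$$2^{-(r\bmod2)}\Big(\frac{\mathrm i}{2\pi}\Big)^{\lfloor r/2\rfloor}\sum_{\lambda_1>\dots>\lambda_r}\operatorname{Pf}(\lambda).$$
Since $H$ is additive, Theorem 3.1 a) lets us replace $\operatorname{Pf}(\lambda)$ by $\varepsilon(\lambda)\sigma_\lambda$ and keep only ballot parameters. The factors of $\Delta$ that involve only $\lambda$ complete the constant $c(\lambda)$.

Let $\psi$ denote the remaining factors. By (4.5) and (4.6), the rest of (4.8) integrates over $\psi$, with the extra factor $\prod\frac{u_0-u_j}{u_0+u_j}$ when $r$ is odd. Now $\sigma_\lambda$ is a subquotient of a principal series in which $u=u_0$ occurs $\lceil r/2\rceil$ times and $u=-u_0$ occurs $\lfloor r/2\rfloor$ times. By (4.2), the extra factor and the mixed factors of $\Delta$ therefore multiply to $\mu^\circ(\sigma_\lambda,\psi)$.

By (4.3), the integral over $\psi$ and the sum over $\tau_0$ become the integral over $\tau=\psi\rtimes\tau_0\in\widehat G_r$ with measure $\mu(\sigma_\lambda,\tau)\,d\tau$. This is (1.3) for $\operatorname{Im}\kappa>0$.

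Finally let $\operatorname{Im}\kappa\to0$. The exponents of a tempered $\tau$ have real parts in $\frac12\mathbb Z$, while $2\operatorname{Re}\kappa\notin\mathbb Z$. So all the factors of $\mu(\sigma_\lambda,\tau)$ and $R(\lambda,\tau)$ stay uniformly away from their poles, and dominated convergence applies. ∎

**4.5. Proof of Theorem 1.1.** All factors in (1.1) have positive central exponent. So, for tempered $\tau$, the representation $\sigma_\lambda\rtimes\tau$ is a quotient of a standard module. The image of its standard intertwining operator is the Langlands quotient. This operator is obtained from a product of rank-one operators on a principal series, and all of them are regular and invertible because $2\kappa\notin\mathbb Z$. Hence $\sigma_\lambda\rtimes\tau$ is irreducible, and $\mu(\sigma_\lambda,\tau)$ is finite and nonzero. By the uniqueness of Langlands data, the representation determines $\lambda$ and $\tau$.

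By Corollary 2.4 and Theorem 3.1 b),
$$\operatorname{rank}R(\lambda,\tau)=m(\lambda,\tau).\tag{4.9}$$
By Lemma 2.1, this is zero unless $\lambda_1\le\kappa-1$. Since $|\lambda_j|\le\lambda_1$, only finitely many $\lambda$ contribute.

Now write $T_\alpha=\int^\oplus\omega\otimes\mathcal M_\omega\,d\nu(\omega)$. The vector $\xi=\sum v_j\otimes v_j$ in $(V\otimes T_\alpha)^K$ satisfies $E_\alpha(F)=\langle T_\alpha(F)\xi,\xi\rangle$. Its components lie in $(V\otimes\omega)^K\otimes\mathcal M_\omega$. Taking partial traces, we obtain
$$E_\alpha(F)=\int\operatorname{tr}\big(\Pi_\omega\,\omega(F)\big)\,d\nu(\omega),\qquad\Pi_\omega\ge0.\tag{4.10}$$
The constants are cyclic by Lemma 2.3, so $\operatorname{rank}\Pi_\omega=\dim\mathcal M_\omega$ almost everywhere.

It remains to see that the expansions (1.3) and (4.10) coincide. We use Arthur's multiplier theorem [A]: if $\widehat\gamma$ is a Weyl group invariant Paley–Wiener function of the infinitesimal character, then for each $F\in\mathcal A$ there is $F_\gamma\in\mathcal A$ with $\omega(F_\gamma)=\widehat\gamma(\omega)\,\omega(F)$. The infinitesimal characters in both expansions have bounded real parts, and they are fixed by complex conjugation up to signed permutations. On this set the functions $\widehat\gamma$ are dense among the continuous functions vanishing at infinity, by the Stone–Weierstrass theorem. So for each $F$ the two expansions define the same measure on infinitesimal characters.

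Let $F$ run over a countable dense subset of $\mathcal A$, and disintegrate. Over each infinitesimal character there are finitely many irreducible $\omega$, and $\mathcal A$ maps onto $\bigoplus_\omega\operatorname{End}\big((V\otimes\omega)^K\big)$. Hence the operator-valued measures in (1.3) and (4.10) are equal. In particular, almost every $\sigma_\lambda\rtimes\tau$ with $R(\lambda,\tau)\ne0$ is unitarizable, and by (4.9) its multiplicity is $m(\lambda,\tau)$. ∎

**4.6. Comments.** If $\alpha>\max\big(\alpha_0,\frac12(p+q)-1\big)$, then $\Phi_\alpha$ is a Schwartz function and (4.1) holds as it stands. Lemma 2.3 and the argument of 4.5 then give $T_\alpha\simeq L^2(G\times_KV)$, with no condition on $2\alpha$. For $p=q$ this inequality holds on the whole ray $\alpha>\alpha_0$, which is why we assumed $p<q$.

Thus, for a given $V$, the values not covered are the finitely many unitary points
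$$\alpha\le\max\big(\alpha_0,\tfrac12(p+q)-1\big),\qquad2\alpha\in\mathbb Z.$$
At those with $\alpha\ge\alpha_0$, the functional $E_\alpha$ is a limit of the positive expansions (1.3). We have not excluded concentration of the measures or reducibility of the representations in this limit, so we make no claim about multiplicities there.

## Addendum. Examples

**A.1. Positive parameters.** If all $\lambda_j>0$, then $\sigma_\lambda$ is finite-dimensional and $D_\lambda$ is holomorphic. As a $\mathrm U(r)$-module, $D^\circ_\lambda$ is the tensor product of the representation with highest weight $(\lambda_j+j-\kappa)_j$ and the symmetric algebra of $S^2\mathbb C^r$. For $p=1$ these are the only ballot parameters.

**A.2. The scalar case.** Let $V$ be trivial. By Theorem 3.1 b), a contributing $\sigma_\lambda$ must be spherical, so (1.1) has no factors $\eta$. By A.1 the spectrum is simple. It consists of the representations $\sigma_\lambda\rtimes\tau$ with $\tau$ spherical and
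$$\lambda_j=\tfrac12(p+q)-\alpha-j-2n_j>0,\qquad 0\le n_1\le\dots\le n_r,\quad n_j\in\mathbb Z.$$
This agrees with [N1, Addendum B] and [N2].

**A.3. A series with no scalar analogue.** Let $p=2$, $V=S^n\mathbb C^2\otimes1$, $\alpha>1$ and $2\alpha\notin\mathbb Z$. Take $\lambda=(\kappa-1,y)$ with $1-\kappa<y<0$. Then $\sigma_\lambda=\eta_{\kappa-1,y}$, and $D_\lambda$ is a non-holomorphic discrete series representation of $S_2$. By (3.2) and A.1, it contains the dual of $V\otimes\det^{-\kappa}$ exactly when $y\in\kappa-n+2\mathbb N$, and then once. So for each
$$y\in(\kappa-n+2\mathbb N)\cap(1-\kappa,0)$$
the non-tempered representation $\eta_{\kappa-1,y}\rtimes1$ of $\mathrm O(2,q)$ is unitarizable and occurs discretely in $T_\alpha$ with multiplicity one.

## References

[A] J. Arthur, A Paley–Wiener theorem for real reductive groups, *Acta Math.* 150 (1983).

[B] F. A. Berezin, On relations between covariant and contravariant symbols of operators for complex classical domains, *Dokl. Akad. Nauk SSSR* 241 (1978).

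[DH] G. van Dijk, S. Hille, Canonical representations related to hyperbolic spaces, *J. Funct. Anal.* 147 (1997).

[DPa] G. van Dijk, A. Pasquale, Canonical representations of Sp(1,n) associated with representations of Sp(1), *Comm. Math. Phys.* 202 (1999).

[DPe] G. van Dijk, M. Pevzner, Matrix-valued Berezin kernels, *Banach Center Publ.* 55 (2002).

[EHW] T. Enright, R. Howe, N. Wallach, A classification of unitary highest weight modules, in *Representation Theory of Reductive Groups*, Birkhäuser, 1983.

[FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford, 1994.

[HC] Harish-Chandra, Harmonic analysis on real reductive groups III, *Ann. of Math.* 104 (1976).

[HS] H. Hecht, W. Schmid, Characters, asymptotics and n-homology of Harish-Chandra modules, *Acta Math.* 151 (1983).

[HSa] R. Herb, P. Sally, The Plancherel formula, the Plancherel theorem, and the Fourier transform of orbital integrals, arXiv:1101.3753.

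[J] H. Jacquet, Principal L-functions of the linear group, *Proc. Sympos. Pure Math.* 33, part 2 (1979).

[K] A. Knapp, *Representation Theory of Semisimple Groups*, Princeton, 1986.

[KV] A. Knapp, D. Vogan, *Cohomological Induction and Unitary Representations*, Princeton, 1995.

[L] J.-S. Li, Theta lifting for unitary representations with nonzero cohomology, *Duke Math. J.* 61 (1990).

[LR] E. Lapid, S. Rallis, On the local factors of representations of classical groups, in *Automorphic Representations, L-Functions and Applications*, de Gruyter, 2005.

[N1] Yu. A. Neretin, Separation of spectra in analysis of Berezin kernels, arXiv:math/9906075.

[N2] Yu. A. Neretin, Plancherel formula for Berezin deformation of $L^2$ on Riemannian symmetric space, *J. Funct. Anal.* 189 (2002); arXiv:math/9911020.

[NO] Yu. A. Neretin, G. I. Olshanskii, Boundary values of holomorphic functions, singular unitary representations of groups O(p,q) and their limits as $q\to\infty$, *Zap. Nauchn. Sem. POMI* 223 (1995).

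[S] W. Schmid, Two character identities for semisimple Lie groups, *Lecture Notes in Math.* 587 (1977).

[Sa] Y. Sakellaridis, Plancherel decomposition of Howe duality and Euler factorization of automorphic functionals, *Progr. Math.* 323 (2017).

[UU] A. Unterberger, H. Upmeier, The Berezin transform and invariant differential operators, *Comm. Math. Phys.* 164 (1994).

[Z1] G. Zhang, Berezin transform on line bundles over bounded symmetric domains, *J. Lie Theory* 10 (2000).

[Z2] G. Zhang, Berezin transform on real bounded symmetric domains, *Trans. Amer. Math. Soc.* 353 (2001).
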